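\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cloud}{\mathsf{cloud}}
\newcommand{\rt}{\mathsf{root}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}

\title{Emerging clouds in the near-critical random-cluster model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Grimmett's monotone coupling of random-cluster measures, in which edges open in groups called clouds. First, we trace each cloud back to a single edge, its root, and compute the law of the root exactly on any finite graph. Second, we answer the four questions of Duminil-Copin, Garban and Pete on the clouds of the square lattice: macroscopic clouds appear near $p_c$ for $1<q<4$, clouds have at most logarithmic diameter away from $p_c$, non-trivial clouds exist in infinite volume, and they are all finite if and only if $q\le4$. Third, we show that the distance to the root governs the correlation length, and that an edge opening near $p_c$ typically does so in a large cloud if and only if the specific heat diverges.
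\end{abstract}

\section{Introduction}

\paragraph{Correlation length of the random-cluster model.}
On a finite graph $G=(V,E)$, the random-cluster measure $\phi_{G,p}$ with parameters $p\in(0,1)$ and $q\ge1$ gives to $\omega\subset E$ a probability proportional to $p^{|\omega|}(1-p)^{|E\setminus\omega|}q^{k(\omega)}$, where $k(\omega)$ counts the clusters. The case $q=1$ is Bernoulli percolation and $q=2$ is the FK-Ising model. On $\Z^2$ there is a phase transition at $p_c=\sqrt q/(1+\sqrt q)$ \cite{BD}. It is continuous for $q\le4$ \cite{DST} and discontinuous for $q>4$ \cite{DGHMT}.

In the continuous case, the model looks critical below the {\bf correlation length} $L(p)$, the first scale at which the crossing probability of a square is close to $0$ or $1$. For percolation, Kesten \cite{Kes} proved that
\begin{equation}\label{kesten}
L(p)^2\,\alpha_4(L(p))\,|p-p_c|\asymp1,
\end{equation}
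where $\alpha_4(n)$ is the critical probability that an edge is pivotal at scale $n$. Duminil-Copin, Garban and Pete \cite{DGP} discovered that \eqref{kesten} fails for $q=2$. Duminil-Copin and Manolescu \cite{DM} then found the correct relation for $1<q\le4$:
\begin{equation}\label{dm}
L(p)^2\,\Delta(L(p))\,|p-p_c|\asymp1 .
\end{equation}
Here the {\bf mixing rate} $\Delta(n)$ is the difference between the critical probabilities that an edge at the origin is open in the wired and in the free box $\Lambda_n=[-n,n]^2$. It is now known that
\begin{equation}\label{iota}
\Delta(n)=n^{-\iota+o(1)},\qquad \iota=\frac{3\kappa}8-1,\qquad \kappa=\frac{4\pi}{\arccos(-\sqrt q/2)} .
\end{equation}
This is proved in \cite{Pei} for $1<q<4$, building on \cite{LWZ,OAI}, and in \cite{Chen} for $q=4$. For $q=2$ one has $\Delta(n)\asymp1/n$ \cite{HoS}.

These results say how fast the model leaves criticality, but not what happens to the configuration as $p$ is raised. The explanation proposed in \cite{DGP} is that new edges arrive together, in a {\bf self-organized} way. This mechanism is the subject of the present paper.

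\paragraph{Clouds and their roots.}
Grimmett's coupling \cite{Gri95} is a random family of labels $Z\in[0,1]^E$ such that $\omega_p:=\{e:Z(e)\le p\}$ has law $\phi_{G,p}$ for every $p$. It is the invariant law of the following dynamics. Put
\[
\tilde p:=\frac{p}{p+q(1-p)},
\]
and let $\psi$ be the inverse of the map $p\mapsto\tilde p$. Let $T_e(Z)$ be the smallest $p$ at which the endpoints of $e$ are connected in $\omega_p\setminus\{e\}$, with $T_e=1$ if $e$ is a bridge and $T_e=0$ if $e$ is a loop. Every edge has a Poisson clock of rate one, and every ring carries an independent uniform mark $U$. When the clock of $e$ rings, its label becomes
\begin{equation}\label{update}
\max\big\{U,\ \min\{T_e(Z),\psi(U)\}\big\}.
\end{equation}
The new label is at most $p$ with probability $p$ if $T_e\le p$, and with probability $\tilde p$ otherwise. Thus each $\omega_p$ follows the heat-bath dynamics of $\phi_{G,p}$. We write $(Z_t)_{t\in\mathbb R}$ for the stationary process, $Z=Z_0$, and $\omega_{p,t}=\{Z_t\le p\}$.

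For $q>1$, the rule \eqref{update} copies the label $T_e$ with positive probability, so several edges can open at the same value of $p$. Following \cite{DGP}, set
\[
\cloud(e):=\{f: Z(f)=Z(e)\}.
\]
It was shown there that large finite boxes contain non-trivial clouds, and four questions were raised.
\begin{enumerate}
\item Does $\Lambda_n$ contain a cloud of diameter of order $n$ with probability bounded below, and do the labels of such clouds concentrate at $p_c$?
\item Are the clouds with labels away from $p_c$ of logarithmic size?
\item Are there non-trivial clouds in infinite volume?
\item Are all clouds finite when $q\le4$?
\end{enumerate}
To our knowledge, these questions have remained open, including for $q=2$.

We approach them by following labels backward in time. An update either copies an existing label or writes one of the fresh numbers $U$ and $\psi(U)$. On a finite graph, each label present at time $0$ was first written by an almost surely unique update. We call the edge of this update the {\bf root} of the label, and we say that the label was {\bf born} at the time of this update. The root may have been updated since, so it need not belong to the cloud. We write $\rt(e)$ for the root of $Z(e)$. For a non-trivial increasing event $A$, the threshold $T_A:=\min\{p:\omega_p\in A\}$ is also a label, and we write $\rt(A)$ for its root.

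\paragraph{Statements of the results.}
Our starting point is an identity valid on every finite graph.

\begin{theorem}[Russo formula for roots]\label{th.root}
Let $G$ be finite and $q\ge1$. For every non-trivial increasing event $A$ and every edge $f$,
\begin{equation}\label{russo}
\P\big[T_A\in dp,\ \rt(A)=f\big]=\Cov_p\big(\omega(f),\one_A\big)\,\frac{dp}{p(1-p)},
\end{equation}
where $\Cov_p$ is the covariance under $\phi_{G,p}$. More generally, for $t\ge0$,
\begin{equation}\label{russot}
\P\big[T_A\in dp,\ \rt(A)=f,\ T_A\text{ born before }-t\big]=\Cov\big(\omega_{p,-t}(f),\one_A(\omega_{p,0})\big)\,\frac{dp}{p(1-p)} .
\end{equation}
\end{theorem}

For $q=1$, the root is the pivotal edge whose opening makes $A$ occur, and \eqref{russo} is Russo's formula. For $q>1$, the formula turns the influence of an edge back into the probability of an event.

We now turn to the square lattice. The wired box is $\Lambda_n$ with its boundary vertices identified. We write $|e-f|$ for the sup-distance between the midpoints of $e$ and $f$, rounded up to an integer. Diameters refer to this distance. The next theorem answers the second question.

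\begin{theorem}[Local clouds away from $p_c$]\label{th.local}
Let $q>1$ and $0<\delta<1/2$. There are $c,C>0$ such that, in the free or wired box $\Lambda_n$, for all $n$, $e$ and $r$,
\begin{equation}\label{tail}
\P\big[\diam\cloud(e)\ge r,\ |Z(e)-p_c|\ge\delta\big]\le Ce^{-cr}.
\end{equation}
With probability tending to $1$, the largest diameter of a cloud with label outside $(p_c-\delta,p_c+\delta)$ lies between $c\log n$ and $C\log n$.
\end{theorem}

Let $Z^{n,0}$ and $Z^{n,1}$ be the labels of the free and wired boxes, built from the same updates. They converge to a common limit $Z$, which is the coupling on $\Z^2$. Write $\phi^0_p$ and $\phi^1_p$ for the free and wired measures on $\Z^2$. The following theorem answers the third and fourth questions.

\begin{theorem}[Clouds in infinite volume]\label{th.inf}
Let $q>1$. On $\Z^2$, the following holds almost surely.
\begin{itemize}
\item[(i)] Every open subinterval of $(0,1)$ contains the labels of arbitrarily large clouds.
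\item[(ii)] Every cloud with label different from $p_c$ is finite and has a root. Each of its edges satisfies $Z^{n,0}(e)=Z^{n,1}(e)=Z(e)$ for all large $n$.
\item[(iii)] If $q\le4$, no edge has label $p_c$, so all clouds are finite. If $q>4$, the edges with label $p_c$ form an infinite cloud, of density $\phi^1_{p_c}(e\text{ open})-\phi^0_{p_c}(e\text{ open})$.
\end{itemize}
Moreover, \eqref{russo} holds on $\Z^2$ for $A=\{e\text{ open}\}$, as an identity between measures on $(0,1)\setminus\{p_c\}$.
\end{theorem}

The first question was formulated for $q=2$. We answer it for all $1<q<4$.

\begin{theorem}[Macroscopic clouds]\label{th.macro}
Let $1<q<4$. There are $c,C>0$ such that, in the free or wired box $\Lambda_n$, for all $1\le r\le n$,
\[
\P\big[\text{no cloud has diameter at least }r\big]\le C(r/n)^2+Ce^{-cr}.
\]
\end{theorem}

Thus a cloud of diameter at least $\ep n$ exists with probability at least $1-C\ep^2-o(1)$. By Theorem~\ref{th.local}, the labels of all such clouds tend to $p_c$ in probability.

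The remaining statements concern $\Z^2$ and describe how clouds are related to the critical exponents.

\begin{theorem}[Law of the root]\label{th.law}
Let $1<q\le4$. For $e\ne f$ and $r\ge1$,
\[
\P[\rt(e)=f]\asymp\frac{\Delta(|e-f|)}{|e-f|^2},\qquad \rho(r):=\P\big[|e-\rt(e)|\ge r\big]\asymp\Delta(r).
\]
In particular, for $p\neq p_c$ close to $p_c$,
\begin{equation}\label{newkesten}
L(p)^2\,\rho(L(p))\,|p-p_c|\asymp1 .
\end{equation}
For the FK-Ising model, $\P[\rt(e)=f]\asymp|e-f|^{-3}$.
\end{theorem}

\begin{corollary}\label{cor}
Let $1<q\le4$. There is $K$ such that, with probability tending to $1$, every cloud of diameter at least $n$ that meets $\Lambda_n$ has a label $p$ with $L(p)\ge n/(K\log n)$. For $q=2$, this gives $|p-p_c|=O(\log n/n)$. Moreover,
\[
c\,r^{-2}\le\P[\diam\cloud(e)\ge r]\le r^{-\min\{\iota,\,2-\iota\}+o(1)},
\]
where the lower bound is asserted for $q<4$.
\end{corollary}

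The density of the law of $Z(e)$ is the derivative in $p$ of the edge intensity, which plays the role of the {\bf specific heat}. It is bounded near $p_c$ exactly when $\sum_\ell\ell\Delta(\ell)^2<\infty$ \cite{DM}. By \eqref{iota} and the estimate for $q=2$, this happens exactly when $q<2$.

\begin{theorem}[Clouds and specific heat]\label{th.size}
Let $1<q\le4$. Condition on $|Z(e)-p_c|\le\delta$ and let $\delta\to0$. If $\sum_\ell\ell\Delta(\ell)^2<\infty$, that is if $q<2$, then the laws of $|\cloud(e)|$ are tight. Otherwise, $|\cloud(e)|$ tends to infinity in probability.
\end{theorem}

\paragraph{Roots against pivotal points.}
Relation \eqref{newkesten} is Kesten's relation with ``the edge is pivotal at scale $L$'' replaced by ``the label of the edge has travelled a distance $L$''. It also gives an interpretation of the link between self-organization and {\bf hyperscaling}, which was left unexplained in \cite{DGP}. The edges whose labels have travelled a distance $L=L(p)$ have density $\rho(L)$, and they open in a window of width of order $|p-p_c|$. Their contribution to the free energy is then of order $\rho(L)|p-p_c|$. Hyperscaling predicts $L^{-2}$, and this is \eqref{newkesten} again.

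The construction of the coupling from the past \cite{PW} is that of H\"aggstr\"om, Jonasson and Lyons \cite{HJL}. For one fixed value of $p$, Harel and Spinka \cite{HS} proved that uniqueness makes the measure a finitary factor of independent variables. Theorem~\ref{th.inf}(ii) concerns the exact value of a real label, and so all values of $p$ at once. Formula \eqref{russot} is a form of the fluctuation--dissipation relation, and it is close in spirit to the identities between damage spreading and Ising correlations in \cite{CAHJ}. The idea that resampling pivotal edges should create macroscopic clouds comes from \cite{DGP}; our proof replaces the dynamical stability anticipated there by a stationarity identity. The near-critical estimates behind Theorem~\ref{th.law} are those of \cite{DM}, and our contribution there is their interpretation through \eqref{russo}.

We do not determine the exact exponent of the diameter of a cloud, and Theorem~\ref{th.macro} leaves out $q=4$. Section~\ref{s.open} returns to these points.

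\section{Proofs of Theorems \ref{th.root}, \ref{th.local} and \ref{th.inf}}

\subsection{Basic properties of random-cluster models}

We use the FKG inequality, the domain Markov property, the comparison between boundary conditions and planar duality as in \cite{Gri06}. Given all the other edges, an edge is open with probability $p$ or $\tilde p$. In particular,
\begin{equation}\label{var}
\Var_p(\omega(f))\le q\,p(1-p).
\end{equation}
The constants $c,C>0$ may change from line to line. They depend on $q$, and on $\delta$ when it is present. We write $\lesssim$ for an inequality up to such a constant, and $\Lambda_n(x)$ for $x+\Lambda_n$.

\paragraph{Uniqueness.} One has $\phi^0_p=\phi^1_p$ for $p\ne p_c$ \cite{BD,Gri06}, and we then write $\phi_p$. At $p_c$, equality holds if and only if $q\le4$ \cite{DST,DGHMT}.

\paragraph{Exponential decay.} Let $q\ge1$ and $p<p_c$. By \cite{BD} and a theorem of Alexander \cite{Ale} (see also \cite[Section 2]{BS}), there are $c,C>0$ such that, for every square box $B$, every boundary condition $\xi$ and all $u,v\in B$,
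\begin{equation}\label{alex}
\phi^\xi_{B,p}(u\text{ and }v\text{ are joined by an open path in }B)\le Ce^{-c|u-v|}.
\end{equation}
The paths here do not use the boundary wiring. By monotonicity, the same constants work for all smaller $p$.

\paragraph{Crossing estimates at criticality.} A \emph{domain} is the subgraph formed by a simple loop of $\Z^2$ and everything that it encloses. Its boundary is the loop. Let $1\le q\le4$ and $p=p_c$. By \cite{DST}, each of the following events has probability at least $c$, in any domain containing $\Lambda_{2R}$ and for any boundary condition:
\begin{equation}\label{rsw}
\{\Lambda_{2R}\setminus\Lambda_R\text{ contains an open circuit around }\Lambda_R\},\qquad\{\Lambda_R\not\leftrightarrow\partial\Lambda_{2R}\}.
\end{equation}
If $q<4$, then by \cite[Proposition 1.3]{DMT}, every domain $D$ that contains $\Lambda_{2R}$ but not $\Lambda_{3R}$ satisfies
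\begin{equation}\label{touch}
\phi^0_{D,p_c}(\Lambda_R\text{ is connected to }\partial D\text{ within }\Lambda_{9R})\ge c .
\end{equation}

\paragraph{Near-critical estimates.} Let $1<q\le4$, and fix a compact interval $I\subset(0,1)$ with $p_c$ in its interior. The following estimates, as well as \eqref{dm} for $p\in I\setminus\{p_c\}$, are from \cite[Sections 1, 4 and 5]{DM}. For $1\le r\le R$,
\begin{equation}\label{qm}
(r/R)^{2-c}\lesssim\Delta(R)/\Delta(r)\lesssim(r/R)^{c}.
\end{equation}
For $p\in I$ and $\ell=|e-f|\ge1$, under $\phi_p$,
\begin{equation}\label{cov}
\begin{aligned}
\Cov_p(\omega(e),\omega(f))&\asymp\Delta(\ell)^2&&\text{if }\ell\le L(p),\\
\Cov_p(\omega(e),\omega(f))&\lesssim\Delta(L(p))^2e^{-c\ell/L(p)}&&\text{if }\ell>L(p).
\end{aligned}
\end{equation}
They are used only in Subsections~\ref{ss.law} and~\ref{ss.size}.

\subsection{The Russo formula for roots}

The idea is to shift slightly the fresh labels written on one edge. A threshold then moves if and only if this edge is its root, and its law moves as if the weight of the edge had been changed.

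\begin{proof}[Proof of Theorem~\ref{th.root}]
Replace every label $z$ by $\log\frac z{1-z}$, and write $\lambda=\log\frac p{1-p}$, so that $d\lambda=dp/(p(1-p))$. In these coordinates, a mark is a standard logistic variable $Y$, and \eqref{update} reads
\[
\max\big\{Y,\ \min\{T_e,\,Y+\log q\}\big\}.
\]
Fix $f$ and $t$. For $\ep\in[-1,1]$, define the \emph{$\ep$-process} by adding $\ep$ to the mark of every update of $f$ that occurs before time $-t$.

We first check that these processes are well defined and depend on finitely many updates. Enumerate the edges as $e_1,\dots,e_m$ and put $K=4+\log q$. Call a unit time interval a \emph{reset} if it contains exactly the following $2m$ updates. First, each edge is updated once with $Y\le-K$. Then $e_1,\dots,e_m$ are updated in this order, and the mark of $e_k$ lies in $[kK,kK+1]$.

Whatever the initial labels and whatever $\ep$, all labels are negative after the first round. When $e_k$ is updated in the second round, the other labels are at most $kK-2$ and its shifted mark is at least $kK-1$. Its new label is therefore the shifted mark, plus $\log q$ if $e_k$ is a bridge. So the labels after a reset do not depend on the labels before it. Almost surely, resets occur at arbitrarily early times. Starting from them defines the $\ep$-processes at all times, and $\ep=0$ gives the unique stationary process.

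Let $X^\ep$ be the threshold of $A$ at time $0$ in the $\ep$-process. It is obtained by taking minima and maxima of the finitely many numbers $Y$ and $Y+\log q$ attached to the updates since the start of the last reset, some of them shifted by $\ep$. The numbers attached to different updates are almost surely distinct. Hence $|X^\ep-X^0|\le|\ep|$ and, almost surely,
\begin{equation}\label{pathwise}
\frac{d}{d\ep}\Big|_{\ep=0}X^\ep=\one_{\mathcal R},\qquad\mathcal R:=\{\rt(A)=f,\ T_A\text{ born before }-t\}.
\end{equation}

Next, consider the set of edges with label at most $\lambda$ in the $\ep$-process. Before time $-t$, it follows the stationary heat-bath dynamics of the random-cluster measure with odds $e^{\lambda-\ep}$ on $f$ and $e^\lambda$ elsewhere. This measure is $\phi^\ep_p(\omega)\propto e^{-\ep\omega(f)}\phi_{G,p}(\omega)$. After time $-t$, the set follows the heat-bath dynamics of $\phi_{G,p}$, whose semigroup we denote by $P_t$. Thus $\P[X^\ep\le\lambda]=\phi_p^\ep[P_t\one_A]$. The derivative of this quantity in $\ep$ is bounded by $1$ in absolute value, and
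\begin{equation}\label{inlaw}
\frac d{d\ep}\Big|_{\ep=0}\P[X^\ep\le\lambda]=-\Cov_p\big(\omega(f),P_t\one_A\big).
\end{equation}

Let $g$ be continuous with compact support, and put $h(x)=-\int_x^\infty g$. Then
\[
\E[h(X^\ep)]=-\int g(\lambda)\,\P[X^\ep\le\lambda]\,d\lambda .
\]
Differentiate at $\ep=0$, using dominated convergence with \eqref{pathwise} on the left and \eqref{inlaw} on the right. We obtain
\[
\E\big[g(X^0)\one_{\mathcal R}\big]=\int g(\lambda)\Cov_p\big(\omega(f),P_t\one_A\big)\,d\lambda .
\]
This is \eqref{russot}, and $t=0$ gives \eqref{russo}.
\end{proof}

\subsection{Clouds away from criticality}

\begin{lemma}\label{l.decay}
Let $q>1$ and $\delta>0$. In any free or wired square box, for $|p-p_c|\ge\delta$,
\[
\Cov_p(\omega(e),\omega(f))\le C\,p(1-p)\,e^{-c|e-f|}.
\]
\end{lemma}

\begin{proof}
By \eqref{var}, we may assume that $e\ne f$. We may also discard the loops created by the wiring, since each is independent of all other edges.

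Suppose first that $p\le p_c-\delta$. Couple the measures conditioned on $f$ closed and on $f$ open in the usual increasing way, revealing one edge at a time. Let $S$ initially consist of the endpoints of $f$ other than the wired vertex. As long as some unrevealed edge is incident to $S$, reveal it. If it is open in the larger configuration, add its other endpoint to $S$, unless this is the wired vertex.

When the procedure stops, every revealed edge that is open in either configuration has its endpoints in $S$ or at the wired vertex. These edges create no connection between distinct vertices outside $S$. The unrevealed edges therefore have the same conditional law in both configurations, and we sample them identically.

So the configurations can differ at $e$ only if, in the larger one, an open path avoiding $f$ and the wiring joins an endpoint of $f$ to an endpoint of $e$. Conditioning on $f$ open multiplies the probability of this event by at most $p/\tilde p\le q$. By \eqref{alex},
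\[
\phi(e\text{ open}\mid f\text{ open})-\phi(e\text{ open}\mid f\text{ closed})\le Ce^{-c|e-f|}.
\]
Multiplying by $\Var_p(\omega(f))$ and using \eqref{var} gives the claim.

For $p\ge p_c+\delta$, use duality. It exchanges free and wired square boxes and preserves the covariances of edges. The dual parameter $p^*$ is bounded away from $p_c$ and satisfies $p^*(1-p^*)\le q\,p(1-p)$.
\end{proof}

For lower bounds we use the ladder of \cite{DGP}, in a quantitative form.

\begin{lemma}\label{l.ladder}
Let $q>1$ and let $J\subset(0,1)$ be an open interval. There is $c=c(J)>0$ with the following property. For each $k\ge1$, there is an event of probability at least $c^k$, depending only on the updates in $R_k=[-1,2]\times[-1,k+1]$, on which $R_k$ contains $k+1$ edges with a common label in $J$, forming a set of diameter $k$. The event has this effect in every free or wired box containing $R_k$ in its interior.
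\end{lemma}

\begin{proof}
Choose $a<b$ in $J$ with $\tilde b<a$. The \emph{rungs} are the edges $e_j=\{(0,j),(1,j)\}$ for $0\le j\le k$. The \emph{rails} are the vertical edges joining their endpoints. The \emph{fence} consists of all other edges incident to a rung. Require that these edges undergo exactly the following updates during $(-3,0]$.
\begin{itemize}
\item During $(-3,-2]$, each rail is updated once with $U<\tilde a$. Each fence edge and each of $e_1,\dots,e_k$ is updated once with $U>b$.
\item During $(-2,-1]$, the edge $e_0$ is updated once with $\tilde a<U<\tilde b$.
\item During $(-1,0]$, each of $e_1,\dots,e_k$ is updated once with $\tilde b<U<a$.
\end{itemize}
The conditions on different edges are independent, so this has probability at least $c^k$.

After the first stage, the rails have labels below $a$, and the other updated edges have labels above $b$. In the second stage $T_{e_0}>b$, so $e_0$ receives the label $v=\psi(U)\in(a,b)$. In the third stage $T_{e_j}=v$, because the rails and $e_0$ join the endpoints of $e_j$, and every path between these endpoints uses a rung or a fence edge. Since $U<v<\psi(U)$, the edge $e_j$ receives the label $v$.
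\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.local}]
Theorem~\ref{th.root} and Lemma~\ref{l.decay} give
\begin{equation}\label{roottail}
\P\big[\rt(e)=f,\ |Z(e)-p_c|\ge\delta\big]\le Ce^{-c|e-f|}.
\end{equation}
Suppose that $\diam\cloud(e)\ge2r$ and let $f=\rt(e)$. Then
\begin{equation}\label{alt}
\begin{gathered}
\text{either }|e-f|\ge r,\quad\text{or }|e-f|<r\\
\text{and some }e'\in\cloud(e)\text{ satisfies }|e'-f|\ge r .
\end{gathered}
\end{equation}
In the second case $\rt(e')=f$ and $Z(e')=Z(e)$. Summing \eqref{roottail} over the possible $f$ and $e'$ bounds the total probability by $Cr^2\sum_{\ell\ge r}\ell e^{-c\ell}$. This proves \eqref{tail}, and a union bound over $e$ gives the upper bound $C\log n$.

For the lower bound, apply Lemma~\ref{l.ladder} with $J=(0,p_c-\delta)$ and with $k$ a small multiple of $\log n$. For large $n$, the interior of $\Lambda_n$ contains $n$ disjoint translates of $R_k$. The corresponding events are independent, and each has probability at least $n^{-1/2}$.
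\end{proof}

\subsection{The infinite volume limit}

Build all the processes from one family of updates on $\Z^2$. The rule \eqref{update} is increasing in $T_e$, and $T_e$ is increasing in the labels. Moreover, $T_e$ decreases when edges are added or vertices are identified. Therefore, on $\Lambda_n$,
\[
Z^{n,1}\le Z^{n+1,1}\le Z^{n+1,0}\le Z^{n,0}.
\]
Let $Z^1\le Z^0$ be the two monotone limits. Then $\P[Z^0(e)<p]=\phi^0_p(e\text{ open})$ and $\P[Z^1(e)\le p]=\phi^1_p(e\text{ open})$. These agree for $p\ne p_c$, so $Z^0=Z^1$ almost surely. This common limit $Z$ is the infinite-volume coupling of \cite{Gri95,HJL}. It satisfies
\begin{equation}\label{atom}
\P[Z(e)=p]=\phi^1_p(e\text{ open})-\phi^0_p(e\text{ open}).
\end{equation}
On any box, $Z$ lies between the wired and free labels of that box. Hence $Z$ is a function of the updates that commutes with the symmetries of $\Z^2$, and in particular it is ergodic.

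Convergence of the labels says nothing about equalities between them. The next lemma supplies what is missing.

\begin{lemma}\label{l.stab}
Almost surely on $\{Z(e)\neq p_c\}$, one has $Z^{n,0}(e)=Z^{n,1}(e)=Z(e)$ for all large $n$.
\end{lemma}

\begin{proof}
Fix $i\in\{0,1\}$ and $\delta,\eta>0$. Let $W_{r,t}$ be the finite set of numbers $U$ and $\psi(U)$ attached to the updates that occur during $[-t,0]$ on edges within distance $r$ of $e$. Put
\[
B_n:=\{|Z^{n,i}(e)-p_c|\ge\delta,\ Z^{n,i}(e)\notin W_{r,t}\}.
\]
We claim that $r$ and $t$ can be chosen so that $\P[B_n]\le\eta$ for all large $n$. By \eqref{roottail}, we may fix $r$ such that roots at distance more than $r$ contribute at most $\eta/2$, for every $n$.

It remains to control early births. Consider the heat-bath dynamics at $p$ in the wired box $\Lambda_k$ started with all edges open, and in the free box $\Lambda_k$ started with all edges closed. Let $d_{k,t}(p)$ be the difference between the probabilities that $e$ is open at time $t$ in these two chains. For $n\ge k$, the corresponding probability in $\Lambda_n$ lies between these two, whatever the initial configuration. By \eqref{var}, for every $f$,
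\[
\Cov\big(\omega_{p,-t}(f),\omega_{p,0}(e)\big)\le q\,p(1-p)\,d_{k,t}(p).
\]
By \eqref{russot}, the labels born before time $-t$ within distance $r$ of $e$ thus contribute at most $Cr^2\int_0^1d_{k,t}(p)\,dp$. If we let $t\to\infty$ and then $k\to\infty$, then $d_{k,t}(p)$ tends to $0$ for every $p\ne p_c$, by uniqueness. The claim follows by dominated convergence.

By Fatou's lemma, with probability at least $1-\eta$ the event $B_n$ fails for infinitely many $n$. If in addition $|Z(e)-p_c|>\delta$, then the monotone sequence $Z^{n,i}(e)$ visits the finite set $W_{r,t}$ infinitely often, so it is eventually constant. Let $\eta$ and $\delta$ tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.inf}]
The event in Lemma~\ref{l.ladder} fixes the labels of the rungs in every large box, and hence in $\Z^2$. Applying it to infinitely many disjoint translates proves (i).

By Lemma~\ref{l.stab}, every label other than $p_c$ equals a finite-volume label. It therefore has a root, which is its root in all large boxes. If two edges have the same label different from $p_c$, they have the same label in all large boxes. So Fatou's lemma and \eqref{tail} give, on $\Z^2$,
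\begin{equation}\label{tailinf}
\P\big[\diam\cloud(e)\ge r,\ |Z(e)-p_c|>\delta\big]\le Ce^{-cr}.
\end{equation}
As $\delta$ is arbitrary, this proves (ii). Item (iii) follows from \eqref{atom} and ergodicity.

Finally, both sides of \eqref{russo} converge on every closed interval not containing $p_c$. The left side converges by Lemma~\ref{l.stab}. The right side converges by uniqueness and dominated convergence, using \eqref{var}.
\end{proof}

We record that whole clouds converge, uniformly away from the boundary.

\begin{lemma}\label{l.conv}
Let $1<q\le4$ and $\eta>0$. There is $k$ such that, for all $n$ and $i$ and every edge $e$ of $\Lambda_n$ at distance at least $k$ from the boundary, $e$ has the same label and the same cloud in $Z^{n,i}$ and in $Z$ with probability at least $1-\eta$.
\end{lemma}

\begin{proof}
Choose $\delta$ with $\P[|Z(e)-p_c|\le\delta]\le\eta/4$. Then choose $r$ such that the bounds in \eqref{tail} and \eqref{tailinf} are at most $\eta/4$. By Lemma~\ref{l.stab}, there is $k$ such that, with probability at least $1-\eta/4$, the free and wired labels of the box of radius $k-1$ around an endpoint of $e$ agree within distance $r$ of $e$. Both $Z$ and $Z^{n,i}$ lie between these labels. Outside the four exceptional events, they agree within distance $r$ of $e$, and both clouds have diameter less than $r$.
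\end{proof}

\section{Clouds and near-critical behavior}

\subsection{Existence of macroscopic clouds}

A large cloud is created when an edge copies a distant label. It can only be destroyed at a bounded rate, since two of its edges are enough to witness its diameter. We compare the two rates.

Work in the free or wired box $\Lambda_n$, and fix $p_1=(1+p_c)/2$. Call an edge $e$ {\bf $r$-active} if $T_e(Z)\in[p_c,p_1]$ and $T_e(Z)=Z(g)$ for some edge $g$ with $|e-g|\ge r$.

\begin{lemma}\label{l.flux}
Let $q>1$, $r\ge1$, and let $F$ be a set of edges. Let $N$ be the number of $r$-active edges in $F$. Let $M$ be the event that some edge of $F$ has the same label as an edge at distance at least $r$ from it. Then
\[
\E[N\one_{M^c}]\le C\,\P[M].
\]
\end{lemma}

\begin{proof}
By stationarity, the process enters and leaves $M$ at the same average rate. On $M$, fix a pair of edges witnessing the event. The process can only leave $M$ through an update of one of them, so the average exit rate is at most $2\P[M]$.

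On $M^c$, an update of an $r$-active edge $e\in F$ copies $T=T_e$ with probability $T-\tilde T$, and the process then enters $M$. Since $q>1$, this probability is bounded below for $T\in[p_c,p_1]$.
\end{proof}

To find active edges, we only need to look at the critical configuration. Call a box $B$ of radius $4m$ {\bf good} if the restriction of $\omega_{p_c}$ to $B$ has two distinct clusters, one of them disjoint from $\partial B$, which are joined by two closed edges $e_-$ and $e_+$ with $|e_+-e_-|\ge m$.

\begin{lemma}\label{l.contact}
Let $1<q<4$. For $m$ large enough, a box of radius $4m$ is good with probability at least $c$, whatever the boundary condition on it.
\end{lemma}

\begin{proof}
Take $B=\Lambda_{4m}$. By \eqref{rsw}, with probability at least $c$ there is an open circuit in $\Lambda_{4m}\setminus\Lambda_{2m}$ around $\Lambda_{2m}$. Let $\Gamma$ be the outermost one. Let $\mathcal C$ be the set of vertices on or inside $\Gamma$ that are connected to $\Gamma$. Given $\Gamma$, the conditional probability that $\mathcal C$ does not meet $\Lambda_m$ is at least $c$, again by \eqref{rsw}.

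Assume that this occurs. Condition on $\Gamma$, on the configuration outside it, on $\mathcal C$ and on the edges incident to $\mathcal C$. Let $H$ be the graph induced by the vertices inside $\Gamma$ that are not in $\mathcal C$. The conditional law on $H$ is $\phi^0_{H,p_c}$. It suffices to find a cluster of $H$ that is adjacent to $\mathcal C$ at two distant places.

\emph{A domain in $H$.} Say that two faces are neighbors if they share an edge. Among the faces with no vertex in $\mathcal C$, let $D$ be the connected component containing the faces of $\Lambda_m$. The faces having a vertex in $\mathcal C$ form a connected set, which neighbors each of the other components. So both $D$ and its complement are connected, and $D$ is bounded by a simple loop. We regard $D$ as a domain; it is a subgraph of $H$.

Let $v\in\partial D$, and let $vv'$ be an edge of the loop. The face $vv'w'w$ on its outer side has a vertex in $\mathcal C$, which must be $w$ or $w'$. If $w\in\mathcal C$, then $v$ is adjacent to $\mathcal C$. Otherwise, $w$ is a vertex of $H$ adjacent to $\mathcal C$. In this case the edge $vw$ is either on the loop or outside $D$, since it borders a face not in $D$.

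\emph{Two contacts.} Put $R=\lfloor m/50\rfloor$ and $x_k=(kR,0)$. Let $k_+$ be the smallest positive $k$ with $\Lambda_{3R}(x_k)\not\subset D$. Let $k_-$ be the largest negative such $k$, and write $x_\pm=x_{k_\pm}$. Then $\Lambda_{2R}(x_k)\subset D$ for $k_-\le k\le k_+$. Since $\Lambda_m\subset D$, we also have $|k_\pm|R>m-3R$.

By \eqref{touch} and the comparison between boundary conditions, $\Lambda_R(x_+)$ is connected to $\partial D$ within $\Lambda_{9R}(x_+)$ with probability at least $c$. This event depends only on the edges of $D$ that are not on the loop. Given those edges, choose a vertex $v\in\partial D$ that is reached. If $v$ is not adjacent to $\mathcal C$, the edge $vw$ found above is open with conditional probability at least $\tilde p_c$.

Hence, with probability at least $c$, an open path of $H$ in $\Lambda_{9R+1}(x_+)$ joins $\Lambda_R(x_+)$ to a vertex adjacent to $\mathcal C$. This path reaches distance $2R$ from $x_+$, because $\mathcal C$ does not meet $\Lambda_{2R}(x_+)$. The same holds at $x_-$.

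Require in addition an open circuit in $\Lambda_{2R}(x_k)\setminus\Lambda_R(x_k)$ around $x_k$, for every $k_-\le k\le k_+$. There is a bounded number of these events. By \eqref{rsw} and the FKG inequality, they occur together with the two paths with probability at least $c$. Consecutive circuits intersect, and the two extreme circuits meet the two paths. We obtain one cluster of $H$ joined to $\mathcal C$ by closed edges $e_\pm$ within distance $9R+2$ of $x_\pm$. For large $m$,
\[
|e_+-e_-|\ge2(m-3R)-2(9R+2)\ge m .\qedhere
\]
\end{proof}

\begin{lemma}\label{l.active}
Let $B\subset\Lambda_n$ be a box of radius $4m$. The probability that $B$ is good but contains no $(m/2)$-active edge is at most $Ce^{-cm}$.
\end{lemma}

\begin{proof}
Suppose that $B$ is good. One of the two clusters avoids $\partial B$, so they belong to distinct clusters $\mathcal C_1$ and $\mathcal C_2$ of $\omega_{p_c}$ in the whole graph. Let $T>p_c$ be the smallest $p$ at which $\mathcal C_1$ and $\mathcal C_2$ are connected in $\omega_p$. Then $Z(e_\pm)\ge T$ and $T_{e_\pm}\ge T$.

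If $Z(e_+)=T$, then the endpoints of $e_-$ are joined through $\mathcal C_1$, $e_+$ and $\mathcal C_2$. Thus $T_{e_-}=T=Z(e_+)$. The case $Z(e_-)=T$ is symmetric. In the remaining case, a path of $\omega_T$ from $\mathcal C_1$ to $\mathcal C_2$ avoids both $e_\pm$, so $T_{e_+}=T_{e_-}=T$. This path contains an edge $g$ with $Z(g)=T$, and $g$ is at distance at least $m/2$ from $e_+$ or from $e_-$. In all cases, one of $e_\pm$ is $(m/2)$-active provided that $T\le p_1$.

Suppose that $T>p_1$. Remove from the graph the cluster of $\mathcal C_1$ in $\omega_{p_1}$, and consider the remaining component that contains $\mathcal C_2$. Its edge boundary is a minimal cutset, which is closed in $\omega_{p_1}$ and contains $e_+$ and $e_-$. Its dual is a simple cycle. At least one of the two arcs of this cycle between $e_+$ and $e_-$ avoids the outer face of $\Lambda_n$. So two faces of $B$ at distance at least $m-2$ are joined by a dual path of $\omega_{p_1}$ inside the box. The dual model is subcritical, and \eqref{alex} bounds the probability of this event by $Cm^4e^{-cm}$.
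\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.macro}]
By increasing $C$, we may assume that $r$ and $n/r$ are large. Put $m=2r$, and choose $K\ge c(n/r)^2$ disjoint boxes of radius $4m$ in $\Lambda_n$. By Lemma~\ref{l.contact} and the domain Markov property, the number of good boxes dominates a binomial variable with parameters $K$ and $c_0$, for some $c_0>0$. It is therefore at least $c_0K/2$ except with probability $C/K$.

By Lemma~\ref{l.active} and Markov's inequality, at most $c_0K/4$ good boxes lack an $r$-active edge, except with probability $Ce^{-cr}$. Now apply Lemma~\ref{l.flux} with $F$ the set of all edges. It gives
\[
\P[M^c]\le\P[N<c_0K/4]+\frac{4\,\E[N\one_{M^c}]}{c_0K}\le\frac CK+Ce^{-cr}.\qedhere
\]
\end{proof}

\subsection{The law of the root and the critical window}\label{ss.law}

From now on, $1<q\le4$ and we work on $\Z^2$. Put $w(\ell)=1/(\ell^2\Delta(\ell))$. By \eqref{qm}, $w(R)\lesssim w(r)$ for $r\le R$, and \eqref{dm} says that $|p-p_c|\asymp w(L(p))$. It follows that
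\begin{equation}\label{window}
\operatorname{Leb}\{p\in I: L(p)\ge\ell\}\asymp w(\ell).
\end{equation}
Also, \eqref{qm} and \eqref{cov} give, for all $p\in I$ and $e\ne f$,
\begin{equation}\label{covall}
\Cov_p(\omega(e),\omega(f))\lesssim\Delta(|e-f|)^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th.law}]
Let $\ell=|e-f|$. By Theorem~\ref{th.inf},
\[
\P[\rt(e)=f]=\int_0^1\Cov_p(\omega(e),\omega(f))\,\frac{dp}{p(1-p)} .
\]
By \eqref{cov} and \eqref{window}, the values $p\in I$ with $L(p)\ge\ell$ contribute a quantity of order $\Delta(\ell)^2w(\ell)=\Delta(\ell)/\ell^2$.

For $j\ge0$, consider the values $p\in I$ with $2^{-j-1}\ell\le L(p)<2^{-j}\ell$. By \eqref{qm}, \eqref{cov} and \eqref{window}, they contribute at most a constant times
\[
2^{Cj}e^{-c2^j}\,\Delta(\ell)/\ell^2,
\]
which is summable in $j$. By Lemma~\ref{l.decay}, the values $p\notin I$ contribute at most $Ce^{-c\ell}\lesssim\Delta(\ell)/\ell^2$. This proves the first estimate.

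The number of edges at distance $\ell$ from $e$ is of order $\ell$. Hence $\rho(r)\asymp\sum_{\ell\ge r}\Delta(\ell)/\ell\asymp\Delta(r)$, by \eqref{qm}. Relation \eqref{newkesten} now follows from \eqref{dm}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Put $\ell_n=n/(K\log n)$. For large $n$ and $|e-f|\ge n/2$, the Russo formula, \eqref{cov} and Lemma~\ref{l.decay} give
\[
\P\big[\rt(e)=f,\ L(Z(e))<\ell_n\big]\le Ce^{-c|e-f|/\ell_n}.
\]
Use the alternative \eqref{alt} with $r=n/2$. If $K$ is large enough, then for large $n$,
\begin{equation}\label{far}
\P\big[\diam\cloud(e)\ge n,\ L(Z(e))<\ell_n\big]\le Cn^2\sum_{\ell\ge n/2}\ell\,e^{-c\ell/\ell_n}\le n^{-3}.
\end{equation}
A union bound over the edges of $\Lambda_n$ proves the first assertion. For $q=2$, recall that $w(\ell)\asymp1/\ell$.

Next, split according to whether the root is within distance $\ell$ of $e$. By \eqref{window}, \eqref{covall} and \eqref{iota}, as $\ell\to\infty$,
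\[
\P[L(Z(e))\ge\ell]\lesssim\rho(\ell)+w(\ell)\sum_{k\le\ell}k\Delta(k)^2=\ell^{-\min\{\iota,\,2-\iota\}+o(1)} .
\]
Together with \eqref{far}, this gives the upper bound on the tail of the diameter.

For the lower bound, let $q<4$ and let $r$ be large. Apply Lemma~\ref{l.flux} in a large box $\Lambda_n$, with $F$ the set of edges of $\Lambda_{8r}$. Lemmas~\ref{l.contact} and~\ref{l.active} give $\P[N\ge1]\ge c$. Since $\P[N\ge1]\le\P[M]+\E[N\one_{M^c}]$, we get $\P[M]\ge c$. Let $n\to\infty$ and use Lemma~\ref{l.conv}. On $\Z^2$, with probability at least $c$, some edge of $\Lambda_{8r}$ lies in a cloud of diameter at least $r$. A union bound and the symmetries of the lattice finish the proof.
\end{proof}

\subsection{Specific heat and the size of clouds}\label{ss.size}

Labels are born at a bounded rate per edge, and a small cloud can disappear after a few updates. So small clouds cannot account for a large specific heat. The next proposition makes this precise on any finite graph.

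\begin{proposition}\label{p.kill}
Let $G$ be finite, $q\ge1$, and $J=[a,b]\subset(0,1)$. Put
\[
\Phi=\sum_e\P[Z(e)\in J],\qquad\Phi_m=\sum_e\P\big[Z(e)\in J,\ |\cloud(e)|\le m\big].
\]
For every $m\ge1$ and $s\in(0,1]$,
\[
\frac{\Phi_m}m\le2s\,\Phi+\frac{(1+q)\,s^{1-m}}{(1-b)^m}\,|E|\,|J| .
\]
\end{proposition}

\begin{proof}
A label in $J$ can only be born at an update with $U\in J$ or $\psi(U)\in J$. The derivative of $p\mapsto\tilde p$ is at most $q$, so the expected number of such births during $(0,s]$ is at most $(1+q)s|E||J|$. The number of distinct labels in $J$ is stationary. Hence the same bound holds for the expected number of labels in $J$ that disappear during $(0,s]$.

Consider a cloud $S$ at time $0$, with label $v\in J$ and $|S|\le m$. Call it \emph{quiet} if, during $(0,s]$, no edge of $S$ is updated and no update produces the label $v$. The expected number of updates during $(0,s]$ on edges whose label at time $0$ is in $J$ equals $s\Phi$. By stationarity, so does the expected number of updates whose outcome is in $J$. Thus the expected number of quiet clouds is at least $\Phi_m/m-2s\Phi$.

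Take a realization in which $S$ is quiet. Insert on each edge of $S$ one update during $(0,s]$, with a mark larger than $b$, and let $Z'$ be the resulting process. We claim that the label $v$ is absent from $Z'_s$.

The rule \eqref{update} is increasing, and the minimum of $v$ and the new label depends on the old labels only through their minima with $v$. Each inserted update raises a label from $v$ to a value above $b$. By induction on the updates,
\[
Z'_t\ge Z_t\quad\text{and}\quad\min\{Z'_t,v\}=\min\{Z_t,v\}\qquad\text{for }0\le t\le s .
\]
So $Z'_s(e)=v$ implies $Z_s(e)=v$, and hence $e\in S$. But the edges of $S$ have labels above $b$ in $Z'_s$. This proves the claim.

Now condition on the process up to time $0$ and on the updates outside $S$. A given edge of $S$ has no update during $(0,s]$ with probability $e^{-s}$. It has exactly one, with a mark larger than $b$, with probability $s(1-b)e^{-s}$. Therefore the conditional probability that $v$ disappears by time $s$ is at least $(s(1-b))^m$ times the conditional probability that $S$ is quiet. Summing over the clouds gives
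\[
\big(s(1-b)\big)^m\Big(\frac{\Phi_m}m-2s\Phi\Big)\le(1+q)\,s\,|E|\,|J| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.size}]
Let $J=[p_c-\delta,p_c+\delta]\subset I$. By the Russo formula and \eqref{cov}, the density of $Z(e)$ at $p\in J$ is at least $c\sum_{\ell\le L(p)}\ell\Delta(\ell)^2$. In particular, $\P[Z(e)\in J]\ge c|J|$.

Suppose first that the series diverges. Since $L(p)\to\infty$ as $p\to p_c$, we have $\P[Z(e)\in J]/|J|\to\infty$ as $\delta\to0$. Apply Proposition~\ref{p.kill} in $\Lambda_n$, divide by the number of edges, and let $n\to\infty$ using Lemma~\ref{l.conv}. We obtain
\[
\P\big[|\cloud(e)|\le m\bigm| Z(e)\in J\big]\le2ms+C(m,s)\,\frac{|J|}{\P[Z(e)\in J]} .
\]
Let $\delta\to0$ and then $s\to0$. This shows that $|\cloud(e)|$ tends to infinity in probability.

Suppose now that the series converges. Let $b_r$ be the number of edges at distance less than $r$ from a given edge. In a cloud with more than $2b_r$ edges, at least half of the edges are at distance at least $r$ from the root. Let every edge with label in $J$ and at distance at least $r$ from its root spread a unit mass uniformly over its cloud, which is finite. By the mass transport principle on the edges of $\Z^2$,
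\[
\P\big[Z(e)\in J,\ |\cloud(e)|>2b_r\big]\le2\,\P\big[Z(e)\in J,\ |e-\rt(e)|\ge r\big].
\]
By the Russo formula and \eqref{covall}, the right side is at most $C|J|\sum_{\ell\ge r}\ell\Delta(\ell)^2$. Dividing by $\P[Z(e)\in J]\ge c|J|$ gives a bound that tends to $0$ as $r\to\infty$, uniformly in $\delta$.
\end{proof}

\section{What about the shape of a cloud?}\label{s.open}

The Russo formula locates the root exactly, but the root need not be in the cloud any more. This is why the bounds on the diameter in Corollary~\ref{cor} do not match. For $q\ge2$, the upper bound there has the same exponent as $\rho(r)$, and we expect it to be sharp.

\begin{question}
For $2\le q\le4$, is it true that $\P[\diam\cloud(e)\ge r]=r^{-\iota+o(1)}$?
\end{question}

Our macroscopic clouds come from critical clusters that touch at two distant places. For $q=4$, such contacts should be rare, and a different argument seems necessary.

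\begin{question}
Does $\Lambda_n$ contain a macroscopic cloud with probability bounded below when $q=4$?
\end{question}

Finally, Theorem~\ref{th.macro} does not identify the cloud that is responsible for a given crossing.

\begin{question}
Let $A$ be the event that $\Lambda_n$ is crossed from left to right. Is the diameter of the cloud with label $T_A$ typically of order $n$?
\end{question}

\small
\begin{thebibliography}{99}

\bibitem{Ale} K.~S. Alexander. Mixing properties and exponential decay for lattice systems in finite volumes. \emph{Ann. Probab.} 32, 2004.

\bibitem{BD} V. Beffara and H. Duminil-Copin. The self-dual point of the two-dimensional random-cluster model is critical for $q\ge1$. \emph{Probab. Theory Related Fields} 153, 2012.

\bibitem{BS} A. Blanca and A. Sinclair. Random-cluster dynamics in $\Z^2$. \emph{Probab. Theory Related Fields} 168, 2017. arXiv:1510.06762.

\bibitem{Chen} H.-B. Chen, H. Duminil-Copin, T. He, F. Jacopin, D. Krachun, I. Manolescu and J. Xia. Critical exponents for planar random-cluster model with cluster-weight $q=4$. arXiv:2605.30030.

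\bibitem{CAHJ} A. Coniglio, L. de Arcangelis, H.~J. Herrmann and N. Jan. Exact relations between damage spreading and thermodynamical properties. \emph{Europhys. Lett.} 8, 1989.

\bibitem{DGHMT} H. Duminil-Copin, M. Gagnebin, M. Harel, I. Manolescu and V. Tassion. Discontinuity of the phase transition for the planar random-cluster and Potts models with $q>4$. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 54, 2021.

\bibitem{DGP} H. Duminil-Copin, C. Garban and G. Pete. The near-critical planar FK-Ising model. \emph{Comm. Math. Phys.} 326, 2014. arXiv:1111.0144.

\bibitem{DM} H. Duminil-Copin and I. Manolescu. Planar random-cluster model: scaling relations. \emph{Forum Math. Pi} 10, 2022. arXiv:2011.15090.

\bibitem{DMT} H. Duminil-Copin, I. Manolescu and V. Tassion. Planar random-cluster model: fractal properties of the critical phase. \emph{Probab. Theory Related Fields} 181, 2021. arXiv:2007.14707.

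\bibitem{DST} H. Duminil-Copin, V. Sidoravicius and V. Tassion. Continuity of the phase transition for planar random-cluster and Potts models with $1\le q\le4$. \emph{Comm. Math. Phys.} 349, 2017.

\bibitem{Gri95} G. Grimmett. The stochastic random-cluster process and the uniqueness of random-cluster measures. \emph{Ann. Probab.} 23, 1995.

\bibitem{Gri06} G. Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.

\bibitem{HJL} O. H\"aggstr\"om, J. Jonasson and R. Lyons. Coupling and Bernoullicity in random-cluster and Potts models. \emph{Bernoulli} 8, 2002.

\bibitem{HS} M. Harel and Y. Spinka. Finitary codings for the random-cluster model and other infinite-range monotone models. \emph{Electron. J. Probab.} 27, 2022. arXiv:1808.02333.

\bibitem{HoS} C. Hongler and S. Smirnov. The energy density in the planar Ising model. \emph{Acta Math.} 211, 2013.

\bibitem{Kes} H. Kesten. Scaling relations for 2D-percolation. \emph{Comm. Math. Phys.} 109, 1987.

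\bibitem{LWZ} H. Liu, B. Wu and Z. Zhuang. Mixing rate exponent of planar Fortuin--Kasteleyn percolation. arXiv:2502.09950.

\bibitem{OAI} OpenAI. Conformal limits of critical square-lattice random-cluster interfaces. Preprint, github.com/openai/math, 2026.

\bibitem{Pei} Y.~R. Pei. Mixing-rate and thermal exponents for planar random-cluster models. arXiv:2612.12312.

\bibitem{PW} J.~G. Propp and D.~B. Wilson. Exact sampling with coupled Markov chains and applications to statistical mechanics. \emph{Random Structures Algorithms} 9, 1996.

\end{thebibliography}
\end{document}
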